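# A short proof that weak MSO+U with path quantifiers is decidable over infinite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk proved in 2014 that satisfiability over infinite trees is decidable for weak monadic second-order logic with the unbounding quantifier and path quantifiers. We give a short proof by reduction to a single ω-regular game on a finite graph. The only results we import are Rabin's translation of MSO into tree automata, the Büchi–Landweber theorem, and the finite Ramsey theorem.

## 1. Introduction

The logic WMSO+UP is interpreted in labelled, possibly infinite, binary trees. It has the usual label, child and membership predicates. It quantifies over nodes, finite sets of nodes, and *paths*, which are possibly infinite connected sets of nodes totally ordered by the ancestor relation. It also has the unbounding quantifier of [2]: the formula $\mathsf U X\,\psi(X)$ says that $\psi(X)$ holds for arbitrarily large finite sets $X$.

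**Theorem 1** (Bojańczyk [4]). *Satisfiability of WMSO+UP over infinite trees is decidable.*

**Previous results.** Without path quantifiers, decidability was proved for words by Bojańczyk [3] and for trees by Bojańczyk and Toruńczyk [7]. With unrestricted set quantifiers, the logic is undecidable already on words [6]. Theorem 1 has been used as a black box, for example in [15], and is described in [1] as the strongest decidability result in this line.

To our knowledge, the original proof is the only one. It translates formulas into nested counter languages, using weighted max-automata, and then into a new model of tree automata with counters. It decides their emptiness through profinite trees and chains of generalised parity automata. It also relies on the logic-to-automata theorems of [3] and [7], and on Vanden Boom's decidability theorem for weak cost logic [14].

**What is new.** We prove Theorem 1 in full without any of that machinery, and without assuming any result about $\mathsf U$, counters or cost functions. There are three ingredients.

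1. A game that handles an MSO sentence together with upper bounds on one definable family of chains and lower bounds on another (Section 3). One pumping argument, applied to whichever player wins, proves both directions of its correctness.
2. A lemma that replaces a $\mathsf U$-subformula, with its finite-set and path parameters, by parameter-free properties of a single branch (Section 4).
3. An exchange argument that selects large witnesses definably, so that "some witness is large" becomes "all selected witnesses are large" (Section 5).

**Borrowed ideas.** Deciding boundedness through an ω-regular game in which a player keeps only optimal transitions is due to Colcombet and Löding [10] and Bojańczyk [5]. Our rule that the earliest broken promise loses is in the spirit of Colcombet and Göller's games with bound guesses [9]. The lists in Lemma 4 adapt the spanning runs of [3], and the sets in Lemma 5 adapt the witness sets of [4]. Replacing $\mathsf U$-subformulas by labels appears, for finite parameters, in [7, 11]. Everything we need from these ideas is proved below.

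## 2. Conventions and classical facts

Let $T=\{0,1\}^*$, with root $\varepsilon$ and prefix order $\le$. We write $|x|$ for the depth of a node, $\#X$ for the size of a set, and $T_x=\{y:y\ge x\}$. A *chain* is a set totally ordered by $\le$. A *branch* is an infinite path starting at the root. The identity function on $\mathbb N$ is $\mathrm{id}$.

A *tree* is a labelling of $T$ by a finite alphabet. Trees with leaves, as allowed in [4], reduce to this case: pad them with a fresh letter, assert that the padding is well formed, and relativise all quantifiers to the original nodes. An *expansion* of a tree adds finitely many unary predicates, coded in the labels.

MSO means monadic second-order logic with unrestricted set quantifiers and without $\mathsf U$. It can express that a set is finite, a chain, a path or a branch. Besides the finite Ramsey theorem for pairs, we use two results; see [13] for both.

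- **Rabin [12].** From an MSO formula one can compute a nondeterministic parity tree automaton that accepts exactly the trees marked with a satisfying valuation. Each free variable contributes one bit to each label, and a node variable marks exactly one node.
- **Büchi–Landweber [8].** Consider a two-player game on a finite graph whose winning condition is an MSO property of the infinite sequence of moves. One of the players has a finite-memory winning strategy, and one can compute which.

A run assigns to each node a transition $(q,a,q_0,q_1)$. This consists of the node's state, its label including any marks, and the states of its children.

For $x\le y$, the *context* $C(x,y)$ is $T_x\setminus T_y$. A *run on $C(x,y)$ from $p$ to $q$* has state $p$ at $x$, sends state $q$ to $y$, and satisfies the parity condition on every infinite path inside the context. The *type* of a labelled context is the set of pairs $(p,q)$ for which there is such a run.

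The following facts are immediate from the definition. Types are MSO-definable. For $x\le y\le z$, the type of $C(x,z)$ is the relational product of the types of $C(x,y)$ and $C(y,z)$. Acceptance of a tree depends only on the type of $C(\varepsilon,y)$ and the labelling of $T_y$.

## 3. A game for upper and lower bounds

A *system* consists of an MSO sentence $\Phi$ and two MSO formulas $\beta(x,X)$ and $\eta(x,X)$, each implying that $X$ is a finite chain in $T_x$. For $b,c:\mathbb N\to\mathbb N$, a *$(b,c)$-model* is a tree satisfying $\Phi$ in which, for all $x$ and $X$,
$$\beta(x,X)\ \Rightarrow\ \#X\le b(|x|),\qquad\qquad \eta(x,X)\ \Rightarrow\ \#X> c(|x|).$$

**Proposition 2.** *There is an algorithm which, given a system, outputs one of the following statements, and the statement it outputs is true.*

- **(E)** *For some $b$, there is a $(b,\mathrm{id})$-model.*
- **(A)** *For some $c$, there is no $(\mathrm{id},c)$-model.*

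The rest of this section proves the proposition.

### Chains as walks

Take an automaton for $\beta$, with state set $Q$. For a given tree, define a graph $G_\beta$ on $T\times(Q\cup\{\mathsf{in},\mathsf{out}\})$ with edge weights $w\in\{0,1\}$. For each node $z$ and child $z'$ it has the following edges.

- $(z,\mathsf{in})\xrightarrow{w}(z',q)$, if there is a run on $C(\varepsilon,z')$ from the initial state to $q$ when $z$ is marked as $x$, its $X$-bit is $w$, and there are no other marks.
- $(z,p)\xrightarrow{w}(z',q)$, if there is a run on $C(z,z')$ from $p$ to $q$ when the $X$-bit of $z$ is $w$ and there are no other marks.
- $(z,p)\xrightarrow{0}(z',\mathsf{out})$, if the unmarked subtree at $z$ is accepted from $p$.

Call a walk *complete* if it leads from an $\mathsf{in}$-vertex to an $\mathsf{out}$-vertex. Delete all edges that lie on no complete walk.

The weights of the complete walks from $(x,\mathsf{in})$ are exactly the numbers $\#X$ with $\beta(x,X)$. Indeed, gluing the runs along such a walk gives an accepting run, where $X$ is the set of nodes left by edges of weight 1. Conversely, if $\beta(x,X)$ holds, choose $z>x$ strictly below all elements of the chain $X$, and cut an accepting run along the way from $x$ to $z$. Define $G_\eta$ in the same way.

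Call a graph *$b$-bounded* if every finite walk from an $\mathsf{in}$-vertex at depth $i$ has weight at most $b(i)$. Thus a tree satisfying $\Phi$ is a $(b,c)$-model if and only if

- $G_\beta$ is $b$-bounded, and
- every complete walk of $G_\eta$ starting at depth $i$ has weight greater than $c(i)$.

Both graphs are MSO-definable. We may therefore assume that each letter lists, for each direction, the $\beta$-edges and $\eta$-edges leaving its node, and that $\Phi$ asserts that these lists are correct. No letter lists an edge entering $\mathsf{in}$.

### The game

Let $\mathcal A$ be a parity automaton for $\Phi$ in which every state has a transition. Eve and Adam play rounds $0,1,2,\dots$, starting from its initial state. In each round:

1. Eve chooses a transition $(q,a,q_0,q_1)$ from the current state $q$.
2. Adam chooses a direction $d$ and *keeps* a subset of the $\eta$-edges that $a$ lists for $d$. The current state becomes $q_d$.

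A play determines two graphs with vertices $(i,p)$, where round $i$ supplies the edges from depth $i$ to depth $i+1$. *Eve's graph* has all the $\beta$-edges listed for the chosen directions. *Adam's graph* has the edges he kept.

A player *defaults at $i$* if that player's graph has a walk of infinite weight from $(i,\mathsf{in})$. Informally, in round $i$ both players promise that the walks starting there will have bounded weight. The winner is determined as follows.

- If somebody defaults, the player who defaults at the smallest $i$ loses. Eve loses ties.
- If nobody defaults, Eve wins if and only if the sequence of states satisfies the parity condition and Adam's graph has no complete walk.

This condition is MSO-definable. By Büchi–Landweber, we can compute the winner. Fix a finite-memory winning strategy for that player, whose memory includes the current state of $\mathcal A$.

**Lemma 3.** *There is $F:\mathbb N\to\mathbb N$ such that, in every play following this strategy, if the opponent's graph is $\mathrm{id}$-bounded then the winner's graph is $F$-bounded.*

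*Proof.* The *profile* of a finite sequence of rounds is the set of triples $(p,\min(w,1),q)$ such that the opponent's graph has a walk of weight $w$ across these rounds from $p$ to $q$. The profile of a concatenation is determined by the profiles of its parts.

Consider a play as in the statement, and a finite walk $\lambda$ from $(i,\mathsf{in})$ in the winner's graph. Let $J$ be the set of depths that $\lambda$ enters by an edge of weight 1. All of them exceed $i$. Colour each pair $j<j'$ in $J$ by three items:

- the memory at the start of round $j$;
- the state of $\lambda$ at depth $j$;
- the profile of rounds $j,\dots,j'-1$.

The number of colours is bounded independently of the play. By Ramsey's theorem there is a number $F(i)$ such that, if $\#J>F(i)$, then $J$ has a monochromatic subset $j_0<\dots<j_{i+2}$. We show that no such subset exists.

Suppose it does, and let $e$ be the common profile. Let $u$ be the sequence of rounds before $j_0$, and let $v$ consist of rounds $j_0,\dots,j_1-1$. The three pairs among $j_0,j_1,j_2$ show that concatenating two sequences of profile $e$ gives profile $e$. Hence $v^k$ has profile $e$ for every $k\ge1$.

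The memory is the same at $j_0$ and $j_1$, so $uv^\omega$ is a play following the strategy. The state of $\lambda$ is also the same at $j_0$ and $j_1$, and $\lambda$ gains weight between them. So the winner defaults at $i$ in $uv^\omega$. Since the strategy is winning, the opponent defaults in this play at some $i'\le i$.

Take a walk witnessing the opponent's default, and let $p_k$ be its state after $uv^k$. There are $1\le k<l$ such that $p_k=p_l=:q$ and the walk gains weight between these points. Therefore $e$ contains $(q,1,q)$ and a triple $(p_0,\cdot,q)$.

Return to the original play. In the opponent's graph we can follow the same walk from $(i',\mathsf{in})$ to $(j_0,p_0)$, and then go to $(j_1,q)$. From there we visit $(j_2,q),\dots,(j_{i+2},q)$, gaining weight each time. The total weight is at least $i+1>i'$, which contradicts $\mathrm{id}$-boundedness. ∎

### If Adam wins, then (A) holds

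Suppose there is an $(\mathrm{id},F)$-model. Let Eve play an accepting run on it against Adam's strategy. Her graph is part of $G_\beta$, so it is $\mathrm{id}$-bounded. By Lemma 3, Adam's graph is $F$-bounded. In particular, nobody defaults.

Adam's graph is part of $G_\eta$, where complete walks from depth $i$ weigh more than $F(i)$. So his graph has no complete walk. The parity condition holds, and Eve wins the play, a contradiction.

### If Eve wins, then (E) holds

Let Adam keep edges by the following rule. For a vertex $v$, let $r(v)$ be the maximum of $i-\mathrm{weight}(\lambda)$ over all $i$ and all walks $\lambda$ from $(i,\mathsf{in})$ to $v$. These walks may use all $\eta$-edges listed along the play, kept or not. Put $r(v)=-\infty$ if there is no such walk. Adam keeps an edge $v\xrightarrow{w}v'$ exactly when
$$r(v')=r(v)-w\ge0.$$
This depends only on the play so far and the direction he is choosing. Since $r(i,\mathsf{in})=i$, a kept walk from $(i,\mathsf{in})$ to $v$ has weight $i-r(v)\le i$. So his graph is $\mathrm{id}$-bounded.

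Play Eve's strategy against this rule along all sequences of directions. This defines a tree and a run of $\mathcal A$ on it. On every branch, Eve's graph is $F$-bounded by Lemma 3, so nobody defaults. As Eve wins, the parity condition holds and Adam's graph has no complete walk. Hence the tree satisfies $\Phi$, its labels describe $G_\beta$ and $G_\eta$ correctly, and $G_\beta$ is $F$-bounded.

Suppose $G_\eta$ has a complete walk of weight at most $i$ starting at depth $i$. In the play along a branch containing it, its last vertex $v$ has $r(v)\ge0$. Take a walk attaining $r(v)$. Each of its prefixes attains the value of $r$ at its own endpoint, since otherwise the walk could be improved. These values are at least $r(v)$, so Adam keeps the whole walk. It is complete, a contradiction.

The tree is therefore an $(F,\mathrm{id})$-model. This proves Proposition 2. ∎

## 4. Eliminating the unbounding quantifier

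A *gauge* is an MSO formula $\gamma(x,y,X)$ that

- implies that $x<y$ and that $X$ is a finite chain in $T_x$, and
- is *monotone*, meaning that it remains true when $x$ is replaced by an ancestor.

A branch $\pi$ is *$\gamma$-unbounded* if for every $x\in\pi$ and every $n$ there are $y\in\pi$ and $X$ with $\gamma(x,y,X)$ and $\#X>n$.

**Lemma 4.** *From an MSO formula $\psi(X,\bar Y)$, where $\bar Y=Y_1,\dots,Y_s$, one can compute gauges $\gamma_1,\dots,\gamma_k$ and MSO formulas $\chi_i(\pi,\bar Y)$ with the following property. In every tree, whenever each $Y_j$ is a finite set or a path,*
$$\mathsf UX\,\psi(X,\bar Y)\iff\text{for some } i,\text{ some }\gamma_i\text{-unbounded branch }\pi\text{ satisfies }\chi_i(\pi,\bar Y).$$

The point is that the gauges do not mention $\bar Y$. This is possible because large solutions accumulate along a branch, and far down that branch each parameter is either empty or equal to the branch.

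*Proof.* **Reduction to chains.** For a finite set $Z$, let $\hat Z\supseteq Z$ be the set of longest common prefixes of two, possibly equal, elements of $Z$. It has at most $(\#Z)^2$ elements and is closed under longest common prefixes. If $Z$ is nonempty, then $(\hat Z,\le)$ is a rooted tree with branching at most two, so it contains a chain of size at least $\log_2\#Z$.

Hence we do not change the truth of $\mathsf UX\,\psi$ by replacing $\psi$ with "$X$ is a chain contained in $\hat Z$ for some finite $Z$ with $\psi(Z,\bar Y)$". From now on, $\psi$ implies that $X$ is a finite chain.

**Construction.** Types refer to a fixed automaton for $\psi$. Let $S\subseteq\{1,\dots,s\}$, let $x\le y$, and let $Z\subseteq C(x,y)$ be finite. Define $h_S(x,y,Z)$ to be the type of $C(x,y)$ marked with
$$X=Z,\qquad Y_j=\{z:x\le z<y\}\ \text{ for } j\in S,\qquad Y_j=\emptyset\ \text{ for }j\notin S.$$
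Let $D$ be the finite set of triples $(S,R,m)$, where $R$ is a set of types and $m$ is a type. Put $k=\#D$. For each child $x'$ of a node $x$, define $f_{x'}:D\to D$ by
$$f_{x'}(S,R,m)=\bigl(S,\ \ R\cdot\{h_S(x,x',Z):Z\subseteq C(x,x')\text{ finite}\},\ \ m\cdot h_S(x,x',\emptyset)\bigr).$$

Attach to each node $x$ a list $\ell_1(x),\dots,\ell_k(x)$ of all elements of $D$. At the root, use a fixed order. To get the list at $x'$, apply $f_{x'}$ to the list at $x$, keep only the first occurrence of each element, and append the missing elements in the fixed order. These lists are MSO-definable and do not depend on $\bar Y$. They have the following property.

> $(\ast)$ Let $\pi$ be a branch, and let $g:\pi\to D$ satisfy $g(x')=f_{x'}(g(x))$ for all sufficiently deep consecutive nodes $x,x'$ of $\pi$. Then $g$ eventually agrees with some $\ell_i$ on $\pi$.

Indeed, the position of $g(x)$ in the list at $x$ is eventually nonincreasing, hence eventually constant.

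Let $\gamma_i^0(x,y,Z)$ say that $x<y$, that $Z$ is a finite chain in $C(x,y)$, and that
$$m\in R\cdot h_S(x,y,Z),\qquad\text{where }\ell_i(x)=(S,R,\cdot)\text{ and }\ell_i(y)=(\cdot,\cdot,m).$$
The gauge $\gamma_i(x,y,Z)$ is $\exists z\ge x\ \gamma_i^0(z,y,Z)$.

Call $X$ a *solution* if $\psi(X,\bar Y)$ holds. Let $\chi_i(\pi,\bar Y)$ say:

> there is $x\in\pi$ such that, for all $y\in\pi$, every $Z$ with $\gamma_i(x,y,Z)$ is contained in a solution.

**Correctness.** The implication from right to left is immediate from these definitions.

For the converse, suppose the solutions have unbounded size. If $\#(X\cap T_x)$ is unbounded over solutions $X$, then the same holds for a child of $x$. So there is a branch $\pi$ on which it holds at every node. Since each $Y_j$ is finite or a path, there are $x_0\in\pi$ and $S$ such that $Y_j\cap T_{x_0}$ equals $\pi\cap T_{x_0}$ for $j\in S$ and is empty for $j\notin S$.

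For finite $X$ and $y\in\pi$, let $m_X(y)$ be the type of $C(\varepsilon,y)$ marked with $X$ and $\bar Y$. Let $R(y)=\{m_X(y):X\text{ finite}\}$. For $x_0\le x\le y$ on $\pi$ we have
$$m_X(y)=m_X(x)\cdot h_S\bigl(x,y,X\cap C(x,y)\bigr).\tag{1}$$
Hence, for each solution $X$, the function $y\mapsto(S,R(y),m_X(y))$ satisfies the hypothesis of $(\ast)$. It eventually agrees with some $\ell_i$, and we call $i$ the *index* of $X$.

There is an $i$ such that, for every $x\in\pi$, the number $\#(X\cap T_x)$ is unbounded over solutions of index $i$. Otherwise, choose a node of $\pi$ where this fails for each $i$; the deepest of these nodes contradicts the choice of $\pi$.

Fix this $i$ and a solution $X_0$ of index $i$. Choose $x_1\ge x_0$ on $\pi$ so that $X_0\cap T_{x_1}=\emptyset$ and $\ell_i(y)=(S,R(y),m_{X_0}(y))$ for all $y\ge x_1$ on $\pi$. For $x_1\le x<y$ on $\pi$ and a finite chain $Z\subseteq C(x,y)$, equation (1) gives
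$$\gamma_i^0(x,y,Z)\iff\text{some finite }X\text{ has }X\cap T_x=Z\text{ and }m_X(y)=m_{X_0}(y).\tag{2}$$

Any $X$ as in (2) is a solution, because neither $X$ nor $X_0$ meets $T_y$ and they give $C(\varepsilon,y)$ the same type. So $\chi_i(\pi,\bar Y)$ holds, with witness $x_1$.

Finally, let $x\ge x_1$ be on $\pi$, and let $X$ be any solution of index $i$. For sufficiently deep $y\in\pi$ we have $X\cap T_y=\emptyset$ and $m_X(y)=m_{X_0}(y)$. By (2), $\gamma_i^0(x,y,X\cap T_x)$ holds. The sets $X\cap T_x$ have unbounded size. Monotonicity covers the nodes above $x_1$, so $\pi$ is $\gamma_i$-unbounded. ∎

Say that a set $M$ of nodes *represents* a gauge $\gamma$ if the $\gamma$-unbounded branches are exactly those that meet $M$ infinitely often.

If $N$ contains the root and $y\neq\varepsilon$, write $y^N$ for the deepest proper ancestor of $y$ in $N$. Given a tree, a gauge $\gamma$ and $c:\mathbb N\to\mathbb N$, define $N=N(\gamma,c)$ by induction on depth. It contains the root, and for $y\ne\varepsilon$,
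$$y\in N\iff\gamma(y^N,y,X)\text{ holds for some }X\text{ with }\#X>c(|y^N|).$$

**Lemma 5.** *Every $\gamma$-unbounded branch meets $N(\gamma,c)$ infinitely often. The set $N(\gamma,\mathrm{id})$ represents $\gamma$.*

*Proof.* Suppose $x$ is the last node of $N(\gamma,c)$ on $\pi$. Then $\gamma(x,y,X)$ with $y\in\pi$ implies $\#X\le c(|x|)$, so $\pi$ is not $\gamma$-unbounded.

If $\pi$ meets $N(\gamma,\mathrm{id})$ infinitely often, then for arbitrarily deep $x\in\pi$ there are $y\in\pi$ and $X$ with $\gamma(x,y,X)$ and $\#X>|x|$. By monotonicity, $\pi$ is $\gamma$-unbounded. ∎

**Corollary 6.** *From a WMSO+UP sentence $\varphi$ one can compute an MSO sentence $\Phi_0$ with new predicates $M_1,\dots,M_n$, and gauges $\gamma_1,\dots,\gamma_n$, such that:*

- *$\gamma_i$ mentions $M_j$ only for $j<i$;*
- *in every expanded tree in which each $M_i$ represents $\gamma_i$, the sentences $\varphi$ and $\Phi_0$ are equivalent.*

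*Proof.* Treat nodes as singleton sets. Take an innermost subformula $\mathsf UX\,\psi(X,\bar Y)$. Then $\psi$ is expressible in MSO, and the variables $\bar Y$ range only over finite sets and paths. Apply Lemma 4, introduce a new predicate $M_i$ for each resulting gauge $\gamma_i$, and replace the subformula by the MSO formula

> for some $i$, some branch $\pi$ meets $M_i$ infinitely often and satisfies $\chi_i(\pi,\bar Y)$.

This preserves its meaning when the new predicates represent their gauges. Repeat over the expanded alphabet until no $\mathsf U$ remains. ∎

## 5. Selecting large witnesses

Unboundedness asks that *some* witness be large, whereas a system can only require that *all* members of a definable family be large. We bridge this gap by using new predicates to select witnesses.

**Lemma 7.** *From an MSO formula $\delta(y,X)$ one can compute an MSO formula $\delta^*(y,X)$, with new predicates, that has the following property. Suppose that in a given tree each $y$ has only finitely many solutions $X$ of $\delta(y,X)$, all finite. Then the tree has an expansion in which $\delta^*(y,X)$ holds exactly when $X$ is a solution for $y$ of maximum size.*

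*Proof.* Fix an automaton for $\delta$. Call an accepting run on the tree marked with $(y,X)$ *optimal* if $X$ is a solution for $y$ of maximum size. The new predicates record, at each node, the transitions used there by optimal runs, for all $y$ together. The formula $\delta^*(y,X)$ says that some accepting run for $(y,X)$ uses a recorded transition at every node. Maximum solutions clearly satisfy it.

For the converse, suppose first that two optimal runs, for $y$ and $y'$, have the same state at a node $z$. Exchange their parts on $T_z$, including the marks. Both resulting runs are accepting, so each marks exactly one node as the node variable. These two nodes are $y$ and $y'$, in some order. The total size of the two marked sets is unchanged, so *both resulting runs are optimal*.

Now let $\rho$ be a run witnessing $\delta^*(y,X)$. We claim that, for every finite ancestor-closed set $P$, some optimal run agrees with $\rho$ on $P$. For $P=\{\varepsilon\}$ this holds because $\rho(\varepsilon)$ is recorded. To add a node $z\notin P$ whose parent is in $P$, take an optimal run that agrees with $\rho$ on $P$, and another that uses $\rho(z)$ at $z$. They have the same state at $z$, so we can exchange their parts on $T_z$. This proves the claim.

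Choose $P$ to contain $y$ and all solutions for $y$. An optimal run agreeing with $\rho$ on $P$ marks the same $y$ and the same $X$. Hence $X$ has maximum size. ∎

**Lemma 8.** *From a gauge $\gamma$ one can compute an MSO formula $\sigma(x,y,X)$, with new predicates, that implies $\gamma(x,y,X)$ and has the following property. For every $c:\mathbb N\to\mathbb N$, every tree has an expansion in which:*

- **(a)** *$\sigma(x,y,X)$ implies $\#X>c(|x|)$;*
- **(b)** *every $\gamma$-unbounded branch $\pi$ has infinitely many nodes $x$ such that $\sigma(x,y,X)$ holds for some $y\in\pi$ and some $X$.*

*Proof.* Introduce predicates $N$ and $L$. Call $u$ *near* $y$ if at most one $v\in L$ satisfies $v\le u$ and $v\not\le y$. Define
$$\begin{aligned}
\delta(y,X)&:\quad y\in N\setminus\{\varepsilon\},\ \ \gamma(y^N,y,X),\ \text{ and all elements of }X\text{ are near }y;\\
\sigma(x,y,X)&:\quad x=y^N,\ \ \gamma(x,y,X),\ \text{ and }\delta^*(y,X).
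\end{aligned}$$

Fix a tree and a function $c$, which we may assume is nondecreasing. Put $N=N(\gamma,c)$. We will choose $L$ so that:

1. only finitely many nodes are near any given $y$;
2. every $y\in N\setminus\{\varepsilon\}$ has a solution of $\delta(y,X)$ with $\#X>c(|y^N|)$.

This suffices. By 1, Lemma 7 supplies the remaining predicates. By 2, every $y\in N\setminus\{\varepsilon\}$ has a maximum solution, and all its maximum solutions have size greater than $c(|y^N|)$. This gives (a), and Lemma 5 then gives (b).

Fix an automaton for $\gamma$. Consider the triples $(z,q,n)$ such that the subtree at $z$ is accepted from state $q$ when some finite set of size at least $n$ is marked as $X$ and there are no other marks. For each such triple, choose one such set $Z(z,q,n)\subseteq T_z$.

Choose $d_0<d_1<\cdots$ so that all elements of $Z(z,q,n)$ have depth less than $d_{j+1}$ whenever $|z|\le d_j$ and $n\le c(d_j)+1$. This is possible because each step concerns finitely many finite sets. Let $L$ consist of all nodes of depths $d_0,d_1,\dots$.

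If $|y|<d_j$, then nodes near $y$ have depth less than $d_{j+1}$. This proves 1.

For 2, let $y\in N\setminus\{\varepsilon\}$ and $x=y^N$. Take an accepting run for some $(x,y,X)$ with $\#X>c(|x|)$. Consider the finitely many minimal nodes $z\in T_x$ with $z\not\le y$. Their subtrees are disjoint, contain neither $x$ nor $y$, and cover all of $T_x$ except the nodes $\le y$. For each such $z$, with state $q$ in the run, replace $X\cap T_z$ by
$$Z(z,q,n),\qquad\text{where } n=\min\bigl(\#(X\cap T_z),\ c(|x|)+1\bigr).$$
The resulting set $X'$ is still accepted, so $\gamma(x,y,X')$ holds. Either no part has become smaller, or some new part alone has more than $c(|x|)$ elements. Thus $\#X'>c(|x|)$.

It remains to check nearness. Nodes $\le y$ are near $y$. If $u\in X'\cap T_z$, let $j$ be least with $|z|\le d_j$. Then $|u|<d_{j+1}$, so the path from $z$ to $u$ can meet $L$ only at depth $d_j$. Hence $u$ is near $y$. ∎

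## 6. Proof of Theorem 1

Given a sentence $\varphi$, compute $\Phi_0$, $M_i$ and $\gamma_i$ by Corollary 6. For each $\gamma_i$ compute $\sigma_i$ by Lemma 8, using separate new predicates. Define a system as follows.

The sentence $\Phi$ says that $\Phi_0$ holds and that, for every $i$:

- the root belongs to $M_i$;
- every branch $\pi$ that meets $M_i$ infinitely often has infinitely many nodes $x$ such that $\sigma_i(x,y,X)$ holds for some $y\in\pi$ and some $X$.

The other two formulas are
$$\beta(x,X)=\bigvee_i\exists y\,\bigl(y\notin M_i\wedge x=y^{M_i}\wedge\gamma_i(x,y,X)\bigr),\qquad \eta(x,X)=\bigvee_i\exists y\ \sigma_i(x,y,X).$$

**If $\varphi$ is satisfiable, then there is an $(\mathrm{id},c)$-model for every $c$.** Expand a model of $\varphi$ by setting $M_i=N(\gamma_i,\mathrm{id})$ for $i=1,\dots,n$ in turn. By Lemma 5, each $M_i$ represents $\gamma_i$, so $\Phi_0$ holds. By the definition of $N(\gamma_i,\mathrm{id})$, the root is in $M_i$, and $\beta(x,X)$ implies $\#X\le|x|$. Expand further using Lemma 8 with the given $c$. Part (a) gives the lower bound for $\eta$, and part (b) gives the rest of $\Phi$.

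**Every $(b,\mathrm{id})$-model satisfies $\varphi$.** By Corollary 6, it suffices to show that each $M_i$ represents $\gamma_i$. Let $\pi$ be a branch.

- Suppose $\pi$ has a last node $x$ in $M_i$. Then $\gamma_i(x,y,X)$ with $y\in\pi$ implies $\beta(x,X)$, and hence $\#X\le b(|x|)$. So $\pi$ is not $\gamma_i$-unbounded.
- Suppose $\pi$ meets $M_i$ infinitely often. By $\Phi$, for arbitrarily deep $x\in\pi$ there are $y\in\pi$ and $X$ with $\sigma_i(x,y,X)$. Then $\gamma_i(x,y,X)$ and $\eta(x,X)$ hold, so $\#X>|x|$. By monotonicity, $\pi$ is $\gamma_i$-unbounded.

Now run the algorithm of Proposition 2 on this system. If it outputs (E), then $\varphi$ is satisfiable by the second claim. If it outputs (A), then $\varphi$ is unsatisfiable by the first. ∎

**Remark.** The restriction on quantifiers was used only to ensure that the free variables of each $\mathsf U$-subformula denote finite sets or paths. The same proof therefore allows quantification over arbitrary sets, provided those variables do not occur free in a subformula $\mathsf UX\,\psi$. This includes "WMSO+UP with MSO subformulas" from [4]. An outermost block of arbitrary existential set quantifiers can also be added, by treating its variables as labels.
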